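# Subcubic algorithm for (Unweighted) Planar Steiner Tree with Terminals on One Face

Claude

*Autonomous unpublished manuscript*

## Abstract

In the Steiner tree problem we are given a graph with $n$ vertices, $k$ of which are terminals, and we look for a shortest tree that contains all terminals. The problem is NP-hard in planar graphs. If all terminals lie on one face, the 1987 algorithm of Erickson, Monma and Veinott solves it in $O(nk^3+nk^2\log n)$ time.

We break the cubic dependence on $k$ and keep the near-linear dependence on $n$. For unweighted graphs we give a deterministic $\widetilde O(nk^{(3+\omega)/2+\varepsilon})$ time algorithm, where $\omega\le 9/4$ is the matrix multiplication exponent. This is $\widetilde O(nk^{2.626})$. We save the same factor over Bern's algorithm for terminals on a constant number of faces, and over the algorithm of Chen and Wu for multiway cut. For arbitrary edge lengths we obtain the weaker bound of $\widetilde O(nk^{2.998})$ expected time.

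The known dynamic program performs a separate family of $(\min,+)$ products for every possible root of a partial tree. Their matrices need not be bounded-difference, but they change little when the root moves along an edge. We show that slowly changing $(\min,+)$ products can be computed in subcubic amortized time.

## 1 Introduction

The Steiner tree problem is one of the basic problems of network design. Its input is an undirected graph $G$ with $n$ vertices and nonnegative edge lengths, together with a set $K$ of $k$ terminals. The task is to find a tree in $G$ of minimum total length that contains $K$.

This paper concerns the case where $G$ is drawn in the plane and the terminals lie on the boundary of one face, or of a constant number $f$ of faces. The one-face case is a standard subroutine for general planar instances. It is used in the approximation scheme of Borradaile, Klein and Mathieu [5] and in the sparsification algorithm of Pilipczuk, Pilipczuk, Sankowski and van Leeuwen [17].

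Dreyfus and Wagner [11] solved the general problem by dynamic programming over subsets of terminals. In 1987, Erickson, Monma and Veinott [12] observed that for terminals on one face only intervals of terminals are needed. This gives $O(nk^3+nk^2\log n)$ time. They also obtained a polynomial algorithm for every fixed $f$, which Bern [4] improved to $O(nk^{2f+1}+nk^{2f}\log n)$ time. Chen and Wu [8] obtained $O(nk^3+nk^2\log n)$ time for multiway cut with terminals on one face.

Later work addressed more general inputs. Kisfaludi-Bak, Nederlof and van Leeuwen [15] gave a $2^{O(f)}n^{O(\sqrt f)}$ time algorithm, which is preferable when both $f$ and $k$ are large. Groenland, Nederlof and Koana [13] gave an $O(n^4)$ time algorithm for graphs with no $K_4$ minor rooted at the terminals. To our knowledge, the term $nk^3$ for one face has not been improved, even for unit lengths. This leaves the following question:

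> *Can a Steiner tree for $k$ terminals on one face be computed in $\widetilde O(nk^{3-\delta})$ time for some $\delta>0$?*

We show that it can.

### 1.1 Our contribution

Let $\lambda=1+\mathrm{mst}(G)/n$, where $\mathrm{mst}(G)$ is the length of a minimum spanning tree. For unit lengths we have $\lambda<2$.

**Theorem 1.** *Fix $f\ge1$ and $\varepsilon>0$. Let $G$ be a connected plane graph with $n$ vertices and nonnegative integer lengths bounded by $n^{O(1)}$. Let $k$ terminals lie on $f$ given faces. A minimum Steiner tree can be computed deterministically in time*
$$\widetilde O\big(\sqrt\lambda\; n\,k^{2f+(\omega-1)/2+\varepsilon}\big).$$
*In particular, for unit lengths and one face the time is $\widetilde O(nk^{(3+\omega)/2+\varepsilon})$.*

With $\omega\le9/4$ [16, 10], the unweighted bounds are $\widetilde O(nk^{2.626})$ for one face and $\widetilde O(nk^{2f+0.626})$ for $f$ faces. Any bound $\omega<3$ already gives a polynomial improvement.

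For large lengths the factor $\sqrt\lambda$ cancels the gain. There we obtain a smaller improvement from a black-box reduction.

**Theorem 2.** *Suppose that the $(\min,+)$ product of real $s\times s$ matrices can be computed in $O(s^c)$ time, where $2<c\le3$. Then, for fixed $f$ and arbitrary nonnegative real lengths, a minimum Steiner tree can be computed in $O(nk^{2f}(k^{c-2}+\log n))$ time.*

Alman and Vassilevska Williams [1, Theorem 35] compute all-pairs shortest paths with real weights, and hence this product, by a Las Vegas algorithm in $O(s^{2.998})$ expected time. For one face, Theorem 2 therefore gives $O(nk^{2.998}+nk^2\log n)$ expected time.

A *multiway cut* is a set of edges whose removal leaves no two terminals connected. Planar duality transfers Theorem 1 to this problem.

**Corollary 3.** *In a connected plane graph with integer capacities in $\{1,\dots,W\}$, where $W\le n^{O(1)}$, a minimum multiway cut for $k$ terminals on one face can be computed deterministically in $\widetilde O(\sqrt W\,nk^{(3+\omega)/2+\varepsilon})$ time.*

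### 1.2 Technical overview

**Sketch of the cubic algorithm.** Consider one face. For every vertex $v$ and every interval $[i,j)$ of terminals, the algorithm of [12] stores the length $S_v[i,j]$ of a tree that connects $v$ with this interval. Its expensive step joins two trees at their common root:
$$\min_{i<m<j}\big(S_v[i,m]+S_v[m,j]\big).$$
This costs $O(k^3)$ time per root. The remaining work consists of $O(k^2)$ shortest path computations.

**Sketch of our algorithm.** Valiant [19] showed how to group recurrences of this form into matrix products. Bringmann, Grandoni, Saha and Vassilevska Williams [6] made this effective for $(\min,+)$ products in which adjacent entries differ by $O(1)$. Our matrices lack this property even for unit lengths, because consecutive terminals can be far apart. Their entries can be as large as $\Theta(n)$. The known bound for monotone matrices with this range [9, 14] is no longer subcubic once $n\ge k^{4-\omega}$.

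We instead compare the matrices of different roots. If $u$ and $v$ are adjacent in an unweighted graph, then $S_u$ and $S_v$ differ by at most one in every entry. We therefore perform each product for all roots together, in the order of a walk around a spanning tree.

The result for the previous root leaves few candidates for each output entry. We count the sums that agree with each candidate modulo a number $Q$, and subtract the false matches. This way of computing a $(\min,+)$ product is due to Chi, Duan, Xie and Zhang [9], who find the false matches using monotonicity inside the matrices. We find them using the slow change between matrices. A sum at distance $d$ from a false match can be ignored for the next $\Omega(d)$ steps of the walk. We keep the sums in an event queue, as in kinetic data structures [3]. For a good $Q$, each sum is examined about once in $Q$ steps, so a root costs about $Qk^\omega+k^3/Q$ time.

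To choose $Q$ deterministically we adapt the method of Jin, Park, Saha and Xu [14], which builds a modulus from small primes as in [7]. To index cyclic intervals by matrix entries we double the cyclic sequence, a device also used by Pióro [18] for unrooted tree edit distance.

### 1.3 Organization

Section 2 fixes the notation. Section 3 presents the known dynamic program and proves its correctness. Section 4.1 groups its transitions into matrix products, and Section 4.2 gives the algorithm for slowly changing products. Section 4.3 adds up the running times and derives the three results above.

## 2 Preliminaries

The graph $G$ is simple, connected and plane, so it has $O(n)$ edges. We write $\operatorname{dist}$ for its shortest path metric and assume $k\ge2$. For integer inputs we use the word RAM with logarithmic word size. For Theorem 2 we use the real RAM. The notation $\widetilde O$ hides factors polylogarithmic in the size and the numerical values of the input. These factors may depend on the constants $f$ and $\varepsilon$.

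**Terminal definitions.** Assign every terminal to one of the given faces that contains it, and discard faces that receive no terminal. This partitions $K$ into $K_1,\dots,K_f$. Let $k_h=|K_h|$. Number the terminals of $K_h$ as $w^h_0,\dots,w^h_{k_h-1}$, in the order of their first occurrence on the boundary walk of face $h$. A new vertex inside this face can be joined to them, in this cyclic order, without crossings.

**Definition 4 (Arcs and states).** For integers $i\le j\le i+k_h$, the *arc* $K_h[i,j)$ is the set $\{w^h_{a\bmod k_h}: i\le a<j\}$. A set $X\subseteq K$ is *regular* if $X\cap K_h$ is an arc for every $h$. A *state* is a regular set other than $\emptyset$ and $K$.

There are $O(k^{2f})$ states. We address a state by the starts and sizes of its arcs, using start $0$ for empty and full arcs.

**Definition 5 (Splits).** Let $Y,Z\subseteq K$ be disjoint. Face $h$ is *three-way* for $(Y,Z)$ if each of $Y$, $Z$ and $K\setminus(Y\cup Z)$ meets $K_h$. The pair $(Y,Z)$ is a *split* of $X=Y\cup Z$ if $X$, $Y$ and $Z$ are states and at most one face is three-way. It has *type I* if no face is three-way, and *type II* otherwise.

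Every state with at least two terminals has a split: let $Y$ consist of the first terminal of one of its nonempty arcs.

**Matrix definitions.** The $(\min,+)$ product is given by $(A\star B)[i,j]=\min_m(A[i,m]+B[m,j])$. By $\|A\|$ we denote the largest absolute value of an entry of $A$. The exponent $\omega$ is taken over the rationals. We use the following standard encoding, see [2].

**Lemma 6 (Residue counts).** *Given $s\times s$ integer matrices $A,B$ and an integer $Q\ge2$, all numbers*
$$N(i,j,\rho)=\big|\{m: A[i,m]+B[m,j]\equiv\rho\pmod Q\}\big|$$
*can be computed in $\widetilde O(Qs^{\omega+\varepsilon})$ time.*

*Proof.* Let $\beta$ be the smallest power of two greater than $s$. Replace every entry $a$ by $\beta^{a\bmod Q}$ and multiply the resulting integer matrices. This takes $O(s^{\omega+\varepsilon})$ operations on numbers with $\widetilde O(Q)$ bits. In base $\beta$, digit $e$ of entry $(i,j)$ counts the indices $m$ whose two residues sum to $e$. There are no carries because $\beta>s$. The sum of digits $\rho$ and $\rho+Q$ is $N(i,j,\rho)$. ∎

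## 3 Cubic algorithm for planar Steiner tree

This section gives a form of the dynamic programs of Erickson, Monma and Veinott [12] and of Bern [4]. We include the proofs to keep the paper self-contained.

### 3.1 Dynamic programming scheme

For each state $X$ we define a vector $S(X)$ indexed by the vertices. For a single terminal $w$, let $S(\{w\})_v=\operatorname{dist}(v,w)$. For $|X|\ge2$, let
$$M(X)_v=\min_{(Y,Z)\text{ a split of }X}\big(S(Y)_v+S(Z)_v\big),\tag{1}$$
$$S(X)_v=\min_{u\in V(G)}\big(\operatorname{dist}(v,u)+M(X)_u\big).\tag{2}$$
By induction, $S(X)_v$ is at most $|X|$ times the diameter of $G$. The triangle inequality gives
$$|S(X)_u-S(X)_v|\le\operatorname{dist}(u,v)\qquad\text{for all }X,u,v.\tag{3}$$

**Lemma 7.** *For every terminal $r$, the length of a minimum Steiner tree equals $S(K\setminus\{r\})_r$.*

*Proof.* By induction on $|X|$, some connected subgraph of length at most $S(X)_v$ contains $X\cup\{v\}$. So the optimum is at most $S(K\setminus\{r\})_r$.

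For the converse, take a minimum Steiner tree whose leaves are all terminals. Attach to every terminal $w\in K_h$ a new leaf $w'$ inside face $h$, by an edge of length zero. Then replace each vertex of degree greater than three by a path of degree-three vertices joined by zero-length edges, respecting the cyclic order of its edges. Call the resulting tree $R$. Its leaves are exactly the vertices $w'$.

Each vertex $x$ of $R$ corresponds to a vertex $\pi(x)$ of $G$, with $\pi(w')=w$. Each edge $xy$ of $R$ has length at least $\operatorname{dist}(\pi(x),\pi(y))$. For every $h$, add a vertex $o_h$ adjacent to the leaves $w'$ with $w\in K_h$, in their cyclic order. Together with $R$, this is a plane graph.

Root $R$ at $r'$. For $x\ne r'$, let $X_x$ be the set of terminals whose leaves lie in the subtree of $x$, and let $\ell_x$ be the length of that subtree.

First, $X_x$ is a state. It is nonempty and omits $r$. If $X_x\cap K_h$ were not an arc, there would be terminals $a,b,c,d\in K_h$, in this cyclic order, with $a,c\in X_x$ and $b,d\notin X_x$. The path from $a'$ to $c'$ in $R$ forms a cycle with $o_h$, and this cycle separates $b'$ from $d'$. But the path from $b'$ to $d'$ in $R$ avoids the subtree of $x$, and so it avoids the cycle. This is a contradiction.

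Second, if $x$ has two children $y,z$, then $(X_y,X_z)$ is a split of $X_x$. Otherwise two faces $g,h$ would be three-way. Each of the three components of $R-x$ would then be adjacent to each of $x$, $o_g$ and $o_h$. This would be a $K_{3,3}$ minor in a plane graph.

We now show $S(X_x)_{\pi(x)}\le\ell_x$ by induction from the leaves. At a leaf both sides are zero. At a vertex with one child we use (3). At a vertex with two children we use (3) for both children, then (1), and then (2) with $u=v=\pi(x)$. For the only child of $r'$, the inequality says that $S(K\setminus\{r\})_r$ is at most the optimum. ∎

### 3.2 Cost of the scheme

Equation (2) takes one run of Dijkstra's algorithm per state, with initial labels $M(X)$. In total this is $O(nk^{2f}\log n)$ time.

A split partitions each $K_h$ into three arcs. If face $h$ is not three-way, one of these arcs is empty, so there are $O(k^2)$ possibilities. Hence there are $O(k^{2f})$ splits of type I. We can list them and evaluate them at all vertices in $O(nk^{2f})$ time.

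A three-way face has $O(k^3)$ possibilities. Direct evaluation of the type II splits therefore takes $O(nk^{2f+1})$ time. This is the only part we need to improve.

## 4 Subcubic algorithm for planar Steiner tree

We group the type II splits into $(\min,+)$ products, each of which is needed at every vertex of $G$. We compute them with the following theorem, proved in Section 4.2.

**Theorem 8.** *Fix $\varepsilon>0$ and let $T\ge2$. For $t=1,\dots,T$, let $A_t$ and $B_t$ be $s\times s$ matrices with entries in $\{0,\dots,U\}$. Let $d_2,\dots,d_T$ be positive integers such that*
$$\|A_t-A_{t-1}\|\le d_t\quad\text{and}\quad\|B_t-B_{t-1}\|\le d_t,$$
*and let $D=\sum_t d_t$. All products $A_t\star B_t$ can be computed deterministically in time*
$$\widetilde O\big(s^3+\sqrt{TD}\;s^{(3+\omega)/2+\varepsilon}\big).$$

### 4.1 Decomposition into matrix products

A *context* is a triple $(h,Y^\circ,Z^\circ)$ with the following properties:

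- $Y^\circ$ and $Z^\circ$ are disjoint, possibly empty subsets of $K\setminus K_h$;
- $Y^\circ$, $Z^\circ$ and their union are regular;
- no face is three-way for $(Y^\circ,Z^\circ)$.

By the count in Section 3.2, there are $O(k^{2f-2})$ contexts. For $f=1$ there is just one.

Call an integer triple $(i,m,j)$ *proper* for face $h$ if $i<m<j<i+k_h$. A context and a proper triple define the type II split
$$\big(Y^\circ\cup K_h[i,m),\;Z^\circ\cup K_h[m,j)\big).\tag{4}$$
Conversely, consider a type II split $(Y,Z)$ with three-way face $h$. The arcs $Y\cap K_h$ and $Z\cap K_h$ are nonempty, and they partition an arc other than $K_h$. One is therefore a prefix of that arc and the other a suffix. So, after possibly exchanging $Y$ and $Z$, the split has the form (4) with $i,m,j\in[0,2k_h)$.

We cover the proper triples by cubes in which every input arc is shorter than every output arc. A *cube of side $s$* is a product $\Gamma=I_1\times I_2\times I_3$ of three sets of $s$ consecutive integers. Let $\operatorname{gap}(\Gamma)=\min I_3-\max I_1$.

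**Lemma 9.** *For each face $h$ we can construct, in $O(k^3)$ time, a family of cubes such that:*

*(a) every proper triple in $[0,2k_h)^3$ belongs to some cube;*

*(b) all sides are powers of two not exceeding $k$, and there are $O((k/s)^2)$ cubes of side $s$;*

*(c) every cube $\Gamma$ has $\operatorname{gap}(\Gamma)<k_h$, and every $(i,m,j)\in\Gamma$ satisfies $0<m-i<\operatorname{gap}(\Gamma)$ and $0<j-m<\operatorname{gap}(\Gamma)$.*

*Proof.* Take a proper triple $(i,m,j)\in[0,2k_h)^3$ and let $g=\min(m-i,j-m)$. Let $s$ be the smallest number in $\{1,2,4,\dots\}$ with $8s\ge g$. Then $s\le g$ and $4(s-1)<g$. Divide the integers into blocks $[as,(a+1)s)$, and take the cube $\Gamma$ formed by the blocks of $i$, $m$ and $j$. Do this for all triples and remove duplicates by radix sort. This gives (a).

For (b), the middle block has $O(k/s)$ choices. One of the other two blocks is at most eight blocks away from it. The remaining block has $O(k/s)$ choices.

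For (c), first note that $\operatorname{gap}(\Gamma)\le j-i<k_h$. Let $(i',m',j')\in\Gamma$. Each of its coordinates differs from that of $(i,m,j)$ by at most $s-1$. Hence $m'-i'\ge g-2(s-1)>0$, and
$$\operatorname{gap}(\Gamma)\ge j-i-2(s-1)\ge(m-i)+g-2(s-1)>(m-i)+2(s-1)\ge m'-i'.$$
The argument for $j'-m'$ is symmetric. ∎

A *task* consists of a context $(h,Y^\circ,Z^\circ)$ and a cube $\Gamma=I_1\times I_2\times I_3$ from the family of face $h$. For every vertex $v$ it defines matrices on $I_1\times I_2$ and $I_2\times I_3$:
$$A_v[i,m]=S(Y^\circ\cup K_h[i,m))_v,\qquad B_v[m,j]=S(Z^\circ\cup K_h[m,j))_v.\tag{5}$$
By Lemma 9(c), all sets in (5) are states.

To *run* the task, we compute $A_v\star B_v$ for all $v$. Then, for all $v$ and all $(i,j)\in I_1\times I_3$ with $j-i<k_h$, we replace $M(Y^\circ\cup Z^\circ\cup K_h[i,j))_v$ by $(A_v\star B_v)[i,j]$ if the latter is smaller.

The *rank* of the task is $|Y^\circ|+|Z^\circ|+\operatorname{gap}(\Gamma)$. It lies between $2$ and $k-1$.

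**Algorithm 1: Computation of all vectors $S(X)$.**

1. Compute $S(\{w\})$ for every terminal $w$. Set all entries of $M$ to $+\infty$.
2. For $q=2,\dots,k-1$:
   - evaluate directly all type I splits of states of size $q$, and update $M$;
   - run all tasks of rank $q$;
   - for every state $X$ of size $q$, compute $S(X)$ from $M(X)$ by (2).

**Lemma 10.** *Algorithm 1 computes the vectors defined by (1) and (2).*

*Proof.* We use induction on $q$. By Lemma 9(c), a task reads only states smaller than its rank. So every value read up to round $q$ is correct. Every sum used in an update comes from a type I split or from a split of the form (4). Hence no entry of $M$ drops below its value in (1).

Now let $|X|=q$. Its type I splits are evaluated in round $q$. By Lemma 9(a), each of its type II splits, up to exchanging the two parts, corresponds to a triple $(i,m,j)$ in the cube $\Gamma$ of some task. Since $\operatorname{gap}(\Gamma)\le j-i$, this task has rank at most $q$. Thus $M(X)$ is correct when $S(X)$ is computed. ∎

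### 4.2 Products of slowly changing matrices

Here we prove Theorem 8. Write $C_t=A_t\star B_t$. Define a *clock* by $x_1=0$ and $x_t=x_{t-1}+d_t$, so that $x_T=D$.

Fix for now an integer $Q\ge2$. For a triple $\tau=(i,m,j)$, define its *value* and its *margin* at step $t$ by
$$\operatorname{val}_t(\tau)=A_t[i,m]+B_t[m,j],\qquad \mu_t(\tau)=\min_{z=1,2,\dots}\big|\operatorname{val}_t(\tau)-C_t[i,j]-zQ\big|.$$
We exclude $z=0$ so that the triples near the minimum, of which there may be many, have large margins. Since $\operatorname{val}_t(\tau)\ge C_t[i,j]$, we have $0\le\mu_t(\tau)\le Q$.

Between steps $t'\le t$, each value changes by at most $2(x_t-x_{t'})$. Therefore
$$\|C_t-C_{t'}\|\le2(x_t-x_{t'}),\qquad|\mu_t(\tau)-\mu_{t'}(\tau)|\le4(x_t-x_{t'}).\tag{6}$$

**The sweep.** Every triple has an integer *alarm*. We keep the triples in a priority queue ordered by their alarms.

**Algorithm 2: Computation of $C_1,\dots,C_T$ for a given $Q$.**

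Compute $C_1$ directly, and give every triple $\tau$ the alarm $\mu_1(\tau)$. Then, for $t=2,\dots,T$:

1. Remove from the queue all triples with alarm at most $8x_t$. Call them *awake*.
2. If $4d_t\ge Q$, compute $C_t$ directly and go to step 5.
3. Compute the residue counts $N$ for $A_t$ and $B_t$ by Lemma 6. For each $(i,j)$, call an integer $c$ a *candidate* if $|c-C_{t-1}[i,j]|\le2d_t$. Give each candidate a counter equal to $N(i,j,c\bmod Q)$.
4. For each awake triple $\tau=(i,m,j)$, check whether $(i,j)$ has a candidate $c$ with $c\equiv\operatorname{val}_t(\tau)\pmod Q$ and $c\ne\operatorname{val}_t(\tau)$. If so, decrease its counter by one. Afterwards, set each $C_t[i,j]$ to the smallest candidate with a positive counter.
5. Return every awake triple $\tau$ to the queue with alarm $8x_t+\mu_t(\tau)$.

We call each removal from the queue a *wake-up*.

**Lemma 11.** *Algorithm 2 is correct for every $Q\ge2$. If it performs $F$ wake-ups, it runs in $\widetilde O(s^3+TQs^{\omega+\varepsilon}+F)$ time.*

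*Proof.* Assume that all steps before $t$ were correct.

Suppose first that $4d_t\ge Q$. Every alarm is at most $8x_{t-1}+Q\le8x_t$, so all $s^3$ triples wake up. They pay for the direct computation of $C_t$.

Suppose now that $4d_t<Q$. The candidates of a pair $(i,j)$ have distinct residues, and by (6) one of them is $C_t[i,j]$. Let $c$ be a candidate, and let $\tau=(i,m,j)$ satisfy $\operatorname{val}_t(\tau)\equiv c\pmod Q$ and $\operatorname{val}_t(\tau)\ne c$. We claim that $\tau$ is awake.

We have
$$\operatorname{val}_t(\tau)\ge C_t[i,j]\ge c-4d_t>c-Q.$$
So $\operatorname{val}_t(\tau)=c+zQ$ for some $z\ge1$, and hence $\mu_t(\tau)\le|c-C_t[i,j]|\le4d_t$. Let $t'<t$ be the step that set the current alarm of $\tau$. By (6) and $d_t\le x_t-x_{t'}$, this alarm is
$$8x_{t'}+\mu_{t'}(\tau)\le8x_{t'}+4d_t+4(x_t-x_{t'})\le8x_t.$$
This proves the claim.

After the subtractions, the counter of $c$ is therefore the number of indices $m$ with $A_t[i,m]+B_t[m,j]=c$. The smallest candidate with a positive counter is $C_t[i,j]$.

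This step uses one application of Lemma 6, $O(Qs^2)$ time for the counters, and $\widetilde O(1)$ time per wake-up. The initialization takes $\widetilde O(s^3)$ time. ∎

**Counting the wake-ups.** Assume for now that we know nonnegative integer matrices $E_t$ with
$$0\le C_t[i,j]-E_t[i,j]\le2\qquad\text{for all }t,i,j.\tag{7}$$
For an integer $y\in[0,D)$, let $t(y)$ be the last step with $x_{t(y)}\le y$. Define a multiset $\mathcal Z$ that contains the integer
$$\operatorname{val}_{t(y)}(\tau)-E_{t(y)}[i,j]+e$$
once for each choice of:

- a power of two $b$ with $1\le b\le D$;
- a multiple $y$ of $b$ in $[0,D)$;
- a triple $\tau=(i,m,j)$;
- an integer $e$ with $|e|\le26b$.

This multiset does not depend on $Q$, and we never list it. Its size is
$$\sum_b\lceil D/b\rceil\,s^3\,(52b+1)=\widetilde O(s^3D).$$
Its elements have absolute value at most $2U+26D$. Let $\Phi(Q)$ be the number of *nonzero* elements of $\mathcal Z$ that are divisible by $Q$, counted with multiplicity.

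**Lemma 12.** *Algorithm 2 performs at most $\Phi(Q)$ wake-ups.*

*Proof.* Suppose that $\tau=(i,m,j)$ wakes up at step $t$, with an alarm set at step $t'$. Let $\Delta=x_t-x_{t'}\ge1$. The wake-up condition gives $\mu_{t'}(\tau)\le8\Delta$.

Choose the power of two $b$ with $b\le\Delta<2b$. The interval $[x_{t'},x_t)$ contains a multiple $y$ of $b$. Then $x_{t'}\le x_{t(y)}<x_t$, and (6) gives
$$\mu_{t(y)}(\tau)\le12\Delta<24b.$$
By (7), the number $\operatorname{val}_{t(y)}(\tau)-E_{t(y)}[i,j]$ is within $24b+2\le26b$ of a positive multiple of $Q$. So for some $e$, the choice $(b,y,\tau,e)$ is counted by $\Phi(Q)$. We charge the wake-up to this choice.

Different wake-ups of the same triple have disjoint intervals $[x_{t'},x_t)$, and so they use different values of $y$. No choice is charged twice. ∎

**Choosing the modulus.** We use the observation from [14] that zeros contribute equally to every modulus. Two moduli can thus be compared without knowing the number of zeros.

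**Lemma 13.** *Given the matrices $E_t$ and an integer $P$ with $2\le P\le s$, we can find an integer $Q\ge2$ with $Q=O(P)$ and $\Phi(Q)=\widetilde O(s^3D/P)$. This takes $\widetilde O(TPs^{\omega+2\varepsilon})$ deterministic time.*

*Proof.* Let $\Psi(Q')$ count all elements of $\mathcal Z$ divisible by $Q'$, including zeros. The difference $\Psi(Q')-\Phi(Q')$ does not depend on $Q'$.

We can compute $\Psi(Q')$ in $\widetilde O(TQ's^{\omega+\varepsilon})$ time as follows. For every $t$, Lemma 6 gives, after $O(Q's^2)$ further operations, the numbers
$$H_t(\rho)=\big|\{\tau=(i,m,j):\operatorname{val}_t(\tau)-E_t[i,j]\equiv\rho\pmod{Q'}\}\big|.$$
Then $\Psi(Q')$ is the sum, over all $t<T$, all $b$ and all residues $\rho$, of
$$H_t(\rho)\cdot\big|\{y\in[x_t,x_{t+1}): b\mid y\}\big|\cdot\big|\{e:|e|\le26b,\ Q'\mid\rho+e\}\big|.$$
Each of the last two factors takes a constant number of arithmetic operations.

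Let $a=\lceil1/\varepsilon\rceil$ and $L=\lceil P^{1/a}\rceil\ge2$. Let $\mathcal P$ be the set of primes in $[L,2L]$. By Chebyshev's estimates, $|\mathcal P|=\Omega(L/\log L)$. Start with $Q_0=1$. For $\ell=1,\dots,a$, choose $p\in\mathcal P$ that minimizes $\Psi(Q_{\ell-1}p)$, and set $Q_\ell=Q_{\ell-1}p$. The same $p$ minimizes $\Phi(Q_{\ell-1}p)$.

If a nonzero $z\in\mathcal Z$ is divisible by $Q_{\ell-1}p$, then it is counted by $\Phi(Q_{\ell-1})$, and $p$ divides $z/Q_{\ell-1}$. For a given $z$ this holds for at most $\log_2|z|$ primes. Averaging over $\mathcal P$ gives
$$\Phi(Q_\ell)\le\Phi(Q_{\ell-1})\cdot\frac{\log_2(2U+26D)}{|\mathcal P|}.$$
Since $a$ is constant, the modulus $Q=Q_a$ satisfies
$$\Phi(Q)=\widetilde O(|\mathcal Z|/L^a)=\widetilde O(s^3D/P).$$

Every modulus we try is at most $(2L)^a\le4^aP=O(P)$. We try $O(L)=O(s^\varepsilon)$ of them, which gives the time bound. ∎

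*Proof of Theorem 8.* Set
$$P=1+\Big\lceil\sqrt{D/T}\;s^{(3-\omega)/2}\Big\rceil.$$
Since $D\ge T-1\ge T/2$, we have $P=\Theta(\sqrt{D/T}\,s^{(3-\omega)/2})$.

If $P>s$, we compute all products directly. This takes $O(Ts^3)\le O(TPs^\omega)=O(\sqrt{TD}\,s^{(3+\omega)/2})$ time.

Otherwise, given matrices $E_t$ satisfying (7), we choose $Q$ by Lemma 13 and run Algorithm 2. By Lemmas 11 and 12, the time is
$$\widetilde O\big(s^3+TPs^{\omega+2\varepsilon}+s^3D/P\big)=\widetilde O\big(s^3+\sqrt{TD}\;s^{(3+\omega)/2+2\varepsilon}\big).$$

We obtain the matrices $E_t$ by the usual scaling argument. The entrywise halves $\lfloor A_t/2\rfloor$ and $\lfloor B_t/2\rfloor$ satisfy the assumptions of the theorem with the same numbers $d_t$. We compute their products recursively and set
$$E_t=2\big(\lfloor A_t/2\rfloor\star\lfloor B_t/2\rfloor\big).$$
These matrices satisfy (7), because halving and doubling lowers each entry by at most one. After $O(\log(U+2))$ levels of recursion all entries are zero. Replacing $\varepsilon$ by $\varepsilon/2$ completes the proof. ∎

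### 4.3 Total running time

By Section 3.2 and Lemma 9, everything in Algorithm 1 except running the tasks takes $O(nk^{2f}\log n)$ time. Here we use $k\le n$. The number of tasks whose cube has side $s$ is
$$O\big(k^{2f-2}(k/s)^2\big)=O(k^{2f}/s^2).\tag{8}$$

Lemmas 7 and 10 give the optimal length. To recover a tree, we trace (1) and (2) back from $S(K\setminus\{r\})_r$. This visits $O(k)$ states. For each of them we run Dijkstra's algorithm once and try its $O(k^{2f})$ splits at a single vertex. We output a spanning tree of the union of the paths found. This also takes $O(nk^{2f}\log n)$ time.

*Proof of Theorem 1.* Let $v_1,\dots,v_n$ be the vertices in preorder of a minimum spanning tree. Let $d_t$ be the larger of $1$ and the distance from $v_{t-1}$ to $v_t$ in this tree. A walk around the tree uses every edge twice, so
$$D=\sum_td_t\le n+2\,\mathrm{mst}(G)\le2\lambda n.$$

By (3), the matrices (5) of any task, listed in this order, satisfy the assumptions of Theorem 8 with $T=n$ and $U=n^{O(1)}$. So a task of side $s$ takes $\widetilde O(s^3+\sqrt\lambda\,ns^{(3+\omega)/2+\varepsilon})$ time. Using (8) and summing over the powers of two $s\le k$, all tasks take time
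$$\widetilde O\big(k^{2f+1}+\sqrt\lambda\;nk^{2f+(\omega-1)/2+\varepsilon}\big).$$
The first term is at most $nk^{2f}$, so the second term dominates. ∎

**Arbitrary edge lengths.** Sections 3 and 4.1 do not use that the lengths are integers. If we compute the $n$ products of a task separately, a task of side $s$ takes $O(ns^c)$ time. By (8), all tasks take $\sum_sO(nk^{2f}s^{c-2})=O(nk^{2f+c-2})$ time. This proves Theorem 2.

**Multiway cut.** We use planar duality, as do Chen and Wu [8]. Form $G^+$ by placing a vertex $o$ in the terminal face and joining it to all terminals. The new edges divide this face into $k$ faces $\varphi_0,\dots,\varphi_{k-1}$, in cyclic order.

A set $C\subseteq E(G)$ is a multiway cut exactly when every edge at $o$ is a bridge of $G^+-C$. An edge of a plane graph is a bridge exactly when its two sides belong to the same face. Two faces of $G^+$ lie in the same face of $G^+-C$ exactly when they are joined by a path of edges dual to $C$. Hence $C$ is a multiway cut exactly when its dual edges connect $\varphi_0,\dots,\varphi_{k-1}$.

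Take the dual of $G^+$, with capacities as lengths, and delete the duals of the edges at $o$. The result is connected, because the edges at $o$ form a forest. It has $O(n)$ vertices and edges, and the vertices $\varphi_i$ lie on the face that contains $o$. Remove loops and keep one shortest edge from each parallel class. We obtain an instance of Theorem 1 with $f=1$ and $\lambda\le W+1$. This proves Corollary 3.

## 5 Final remarks

A Steiner tree for terminals on one face can be found in time that is near-linear in $n$ and truly subcubic in $k$. The exponent $2.626$ requires a spanning tree of small average edge length. For arbitrary lengths we only inherit the much smaller saving known for general $(\min,+)$ products. We do not know whether this difference is necessary.

We also prove no lower bound. For one face the table has $O(nk^2)$ entries, whereas our bound would be about $nk^{2.5}$ even if $\omega=2$. Our speedup relates the matrices of different roots only through inequality (3). A further use of planarity might bring the running time closer to the size of the table.

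## References

[1] J. Alman and V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

[2] N. Alon, Z. Galil and O. Margalit. On the exponent of the all pairs shortest path problem. *J. Comput. Syst. Sci.*, 1997.

[3] J. Basch, L. J. Guibas and J. Hershberger. Data structures for mobile data. *J. Algorithms*, 1999.

[4] M. Bern. Faster exact algorithms for Steiner trees in planar networks. *Networks*, 20(1):109–120, 1990.

[5] G. Borradaile, P. Klein and C. Mathieu. An $O(n\log n)$ approximation scheme for Steiner tree in planar graphs. *ACM Trans. Algorithms*, 2009.

[6] K. Bringmann, F. Grandoni, B. Saha and V. Vassilevska Williams. Truly subcubic algorithms for language edit distance and RNA folding via fast bounded-difference min-plus product. *SIAM J. Comput.*, 2019.

[7] T. M. Chan and M. Lewenstein. Clustered integer 3SUM via additive combinatorics. In *STOC*, 2015.

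[8] D. Z. Chen and X. Wu. Efficient algorithms for $k$-terminal cuts on planar graphs. In *ISAAC*, 2001.

[9] S. Chi, R. Duan, T. Xie and T. Zhang. Faster min-plus product for monotone instances. In *STOC*, 2022.

[10] M. L. Doğan, V. Lysikov, K. Sakabe and M. Walter. Tensor value and the 9/4 bound for matrix multiplication. arXiv:2611.09716, 2026.

[11] S. E. Dreyfus and R. A. Wagner. The Steiner problem in graphs. *Networks*, 1971.

[12] R. E. Erickson, C. L. Monma and A. F. Veinott, Jr. Send-and-split method for minimum-concave-cost network flows. *Math. Oper. Res.*, 1987.

[13] C. Groenland, J. Nederlof and T. Koana. A polynomial time algorithm for Steiner tree when terminals avoid a rooted $K_4$-minor. In *IPEC*, 2024.

[14] C. Jin, J. Park, B. Saha and Y. Xu. Deterministic monotone min-plus product and convolution. arXiv:2605.07150, 2026.

[15] S. Kisfaludi-Bak, J. Nederlof and E. J. van Leeuwen. Nearly ETH-tight algorithms for planar Steiner tree with terminals on few faces. *ACM Trans. Algorithms*, 2020.

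[16] OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, 2026.

[17] M. Pilipczuk, M. Pilipczuk, P. Sankowski and E. J. van Leeuwen. Network sparsification for Steiner problems on planar and bounded-genus graphs. *ACM Trans. Algorithms*, 2018.

[18] K. Pióro. Subcubic algorithm for (unweighted) unrooted tree edit distance. arXiv:2304.08632, 2023.

[19] L. G. Valiant. General context-free recognition in less than cubic time. *J. Comput. Syst. Sci.*, 1975.
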